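\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{prp}{Proposition}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\A}{A_{\infty}}
\newcommand{\Ce}{{\bf C}_{\varepsilon}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cK}{{\cal K}}
\newcommand{\x}{{\bf x}}
\newcommand{\wa}{{\bf a}}
\newcommand{\wb}{{\bf b}}
\newcommand{\wc}{{\bf c}}

\title{Mirror symmetry for torus fibrations and flabby sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Gradient trees and supports}

Kontsevich and Soibelman [KS] attach two categories to a Lagrangian torus
fibration $X^{\vee}\to Y$ without singular fibers. The Fukaya-Oh category
$FO(X^{\vee})$ consists of Lagrangian multi-sections, and its compositions
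count gradient trees in $Y$. The dg-category ${\cal C}_{unram}(Y)$ consists of
the corresponding vector bundles on the non-archimedean mirror. The main
theorem of [KS] (Theorem 4, Section 8.3) states that the two are
$\A$-equivalent. We give a short proof of this theorem.

The argument outlined in [KS] sends a critical point to the current of
integration over its unstable manifold, following Harvey and Lawson [HL].
Currents have the correct supports, but they cannot be multiplied. So one has
to prove that they have finite volume, smooth them, and work with germs in the
smoothing parameter. The same scheme is used in [NZ]. Two other methods are
known for comparing gradient trees with cochains. Abouzaid [Ab1], [Ab2] builds
a functor from additional moduli spaces of trees, which must be compactified
and coherently oriented. Chan, Leung and Ma [CLM] use the semiclassical
analysis of the Witten deformation. For the Fukaya category defined by
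holomorphic discs there is a much more general theorem, proved by family Floer
theory [Ab3].

Our proof replaces currents by sections of a {\it flabby sheaf of
dg-algebras}. Such a section can represent the Thom class of a submanifold and
be supported exactly on it, and any two sections can be multiplied. We solve
the equations for an $\A$-functor one at a time, requiring each term to be
supported on the set swept out by gradient trees. This determines
the compositions, and a computation in a flow box shows that they count trees.
There is no gluing of trajectories, no smoothing, no volume estimate and no
moduli space with corners. The $\A$-relations in $FO(X^{\vee})$ and the
convergence of its compositions come out as by-products.

Several ingredients are borrowed. The induction is that of Kadeishvili [Ka].
The filtration by unstable manifolds is classical, and we use it as one uses a
Cousin complex [Ha]. Our admissible sets are the compact forward sets of
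Harvey and Minervini [HM], who compare the Novikov complex additively with
cohomology having such supports. The quotient $P/\R$ of the space $P$ below
appears in [KS, 8.2], and letting the Novikov variable act by translations is
familiar from microlocal sheaf theory [IK]. Trees are treated as iterated
transversal intersections in [AL]. What appears to be new is running
Kadeishvili's induction with supports in a flabby resolution.

\subsection{Content of the paper}

Section 2 recalls the two categories and states the theorem. In Section 3 we
replace differential forms by flabby cochains. In Section 4 we construct an
$\A$-structure on the Morse complexes together with a functor to these
cochains. In Section 5 we identify this structure with that of $FO(X^{\vee})$
and finish the proof. Apart from the definitions, which include the general
position property needed to make $FO(X^{\vee})$ a pre-category, we use only
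textbook facts about sheaves and gradient flows.

\section{The two categories}

\subsection{Vector bundles on the mirror}

Let $Y$ be a compact $n$-manifold with an integral affine structure and a
Riemannian metric. In [KS] the metric has a potential, but we will not need
this. Put $X^{\vee}=T^{\ast}Y/(T_Y^{\bf Z})^{\vee}$. Let $\Ce$ be the field of
series $\sum c_iq^{\lambda_i}$ with $c_i\in\C$ and real
$\lambda_i\to+\infty$, where $q=e^{-1/\varepsilon}$.

Let $Af_Y$ be the sheaf of affine functions with integral slopes. A local
section of ${\cal O}_Y$ is a formal series $\sum_{l\in Af_Y}c_l\exp(l)$,
$c_l\in\C$, such that at every point the values of $l$ tend to $+\infty$ along
the non-zero terms. Here $\exp(l)\exp(l')=\exp(l+l')$, and
$\exp(\lambda)=q^{\lambda}$ for a constant $\lambda$. Taking differential
forms as the coefficients $c_l$ gives the sheaf of dg-algebras
$\widehat{\Omega}_Y$.

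An {\it object} is a compact Lagrangian $L\subset X^{\vee}$ which is an
unramified covering of $Y$, with a local system of finite rank on it. We denote
it simply by $L$. Locally each leaf of $L$ is the graph of $df$, where the
{\it generating function} $f$ is defined modulo $Af_Y$. The bundle $F(L)$ is
locally the sum, over the leaves, of the local system tensored with
${\cal O}_Y\cdot 1_f$, where $1_f=\exp(l)\,1_{f+l}$. The dg-category
${\cal C}_{unram}(Y)$ has the complexes of morphisms
$$\Gamma\bigl(Y,\underline{Hom}(F(L_0),F(L_1))\,\widehat{\otimes}\,
\widehat{\Omega}_Y\bigr).$$
By definition $F$ embeds it as a full subcategory of the dg-category
${\cal C}(Y)$ of complexes of vector bundles. We compose morphisms from left to
right.

\subsection{The Morse function of a pair of objects}

Let $P=P_{01}$ be the space of triples consisting of a point of $L_0$, a point
of $L_1$ over the same point of $Y$, and a germ $f_0-f_1$, where $f_i$ are
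generating functions at these points. The projection $\pi:P\to Y$ is a covering
with uncountably many sheets. The value of the germ is a smooth function
$h:P\to\R$. The group $\R$ acts on $P$ by adding constants. We write $\rho$ for
the local system on $P$ of homomorphisms from the local system of $L_0$ to that
of $L_1$.

If $z'\in P_{01}$ and $z''\in P_{12}$ contain the same point of $L_1$, adding
the germs gives a point $z'+z''\in P_{02}$, and $h(z'+z'')=h(z')+h(z'')$.

\begin{dfn} A subset $S\subset P$ is admissible if $S\cap\{h\le C\}$ is compact
for every $C\in\R$.
\end{dfn}

An admissible set is closed, and $h$ is bounded below on it. Hence, for
admissible $S'$ and $S''$, addition is proper with finite fibers on the pairs
in $S'\times S''$ where it is defined, and $S'+S''$ is admissible.

Suppose now that $L_0$ and $L_1$ intersect transversally. Then $h$ is a Morse
function, and the $\R$-orbits of its critical points correspond to the points
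of $L_0\cap L_1$. Let $\phi^t$ be the flow of
$\xi=grad\,h/(1+|dh|^2)^{1/2}$. It is complete, because $\xi$ is bounded and
$P$ covers a compact manifold. A critical point $x$ of index $|x|$ has a stable
manifold $S_x$ of dimension $|x|$ and an unstable manifold $U_x$ of codimension
$|x|$, both embedded open balls. We orient the $S_x$ in an $\R$-invariant way,
which coorients the $U_x$.

We write $z\preceq z'$ if a broken trajectory of $\xi$ leads from $z$ to $z'$.
Unbroken and constant trajectories are allowed.

\begin{lmm} If $z_i\preceq z_i'$, $z_i\to z$ and $h(z_i')$ is bounded above,
then a subsequence of $(z_i')$ converges to a point $z'\succeq z$.
\end{lmm}

{\it Proof.} The subset $|dh|\le 1$ of $P/\R$ is compact and contains finitely
many zeros of $dh$. So there are $r,c>0$ such that the $2r$-balls around the
critical points of $P$ are disjoint, and $|dh|\ge c$ outside the $r$-balls. A
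trajectory joining two points at distance $4r$ has length at least $r$ outside
the $r$-balls, so it raises $h$ by at least $cr$. Thus our trajectories have
bounded diameters and lie in a compact set. There the usual compactness theorem
for broken trajectories applies [Sch]. $\blacksquare$

\subsection{Notations from sheaf theory}

For a closed set $Z$ and an open set $O$ in $P$ we put
$H^{\ast}_Z(O)=H^{\ast}(O,O\setminus Z;\rho)$. Facts (A) and (B) are standard
[Go], [Br].

(A) Sections supported in $Z$ of a flabby resolution of $\rho$ compute
$H_Z^{\ast}$. For closed $Z'\subset Z$ the sequence
$$0\to\Gamma_{Z'}(O)\to\Gamma_Z(O)\to\Gamma_Z(O\setminus Z')\to 0$$
is exact. We denote its connecting map by $\delta$. A product on resolutions
which extends the product of coefficients induces the cup product.

(B) A closed cooriented submanifold $N\subset O$ of codimension $j$, with a
flat section of $\rho$ along it, has a Thom class $[N]\in H^j_N(O)$. If $N$ is
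a ball, this identifies $H^{\ast}_N(O)$ with a fiber of $\rho$ placed in degree
$j$. Thom classes are compatible with transversal pullback, and
$[N][N']=\pm[N\cap N']$ for a transversal intersection. If $N$ is the interior
of a closed submanifold with boundary $Q$, then $\delta[N]=\pm[Q]$.

(C) {\it Suppose that $O$ is preserved by the backward flow and $Z$ by the
forward flow. If every backward orbit in $O$ leaves $Z$, then
$H_Z^{\ast}(O)=0$.} Indeed, the backward flow preserves $O\setminus Z$ and
moves any compact subset of $O$ into it. So the inclusion
$O\setminus Z\subset O$ is a homotopy equivalence.

For cochains and classes we put $a\cdot b=(-1)^{\deg a}ab$.

\subsection{Fukaya-Oh category}

Let $M=M(L_0,L_1)$ be the space of formal sums of critical points of $h$, with
coefficients in the fibers of $\rho$ and with admissible support. It is graded
by the index. Letting $q^{\lambda}$ act as the translation by $\lambda$
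identifies it with $\bigoplus_{x\in L_0\cap L_1}\rho_x\otimes\Ce$, the space of
morphisms in $FO(X^{\vee})$.

Given objects $L_0,\dots,L_k$, a {\it word} $\x=x_1\dots x_k$ is a sequence of
critical points $x_i\in P_{i-1,i}$. Put $\|\x\|=\sum(|x_i|-1)$. Each letter
tacitly carries a vector in the fiber of $\rho$. These vectors are transported
along the edges of trees and composed at the vertices.

\begin{dfn} A gradient tree with input $x_1$ and endpoint $z$ is the trajectory
from $x_1$ to a point $z\in U_{x_1}$. For $k\ge2$, a gradient tree with input
$\x$ and endpoint $z$ consists of a decomposition $\x=\x^1\cdots\x^r$, $r\ge2$,
and gradient trees with inputs $\x^i$ and endpoints $z_i$. We require that the
last vertex $w=z_1+\dots+z_r$ is defined and is not critical, and that
$z=\phi^t(w)$ with $t>0$.

If instead we require only that $w\in S_y$ for a critical point $y$, we get a
gradient tree with output $y$. For $k=1$ this means a non-constant trajectory
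from $x_1$ to $y$.
\end{dfn}

A tree is {\it binary} if $r=2$ at each vertex. The virtual dimension of a tree
with output $y$ is $|y|-\|\x\|-2-\sum(r-2)$, the sum being over the vertices.
Binary trees with output are the surfaces of [KS, 5.2]. The area of such a
surface is $h(y)-\sum h(x_i)$, so its weight $q^{area}$ is recorded by the
position of $y$ in its $\R$-orbit.

A tree close to a given one is determined by the positions in $Y$ of its
vertices and of its endpoint, if it has one. Each edge constrains these
positions to a germ of a submanifold. We call the tree {\it regular} if these
germs are transversal and no non-zero infinitesimal deformation of the tree
fixes the endpoint. For a tree with output, the second condition means that
there is no non-zero infinitesimal deformation at all.

The endpoints of the trees near a regular binary tree $\gamma$ with endpoint
form a germ $N_{\gamma}$ of a submanifold of codimension $\|\x\|+1$. For $k=1$
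this is a germ of $U_{x_1}$.

\begin{lmm} Let $\gamma$ be a regular binary tree with $k\ge2$, whose last
vertex $w=z'+z''$ joins subtrees $\gamma'$ and $\gamma''$. Then $\gamma'$ and
$\gamma''$ are regular. If neighborhoods of $z',z'',w$ are identified by $\pi$,
then $N_{\gamma'}$ and $N_{\gamma''}$ intersect transversally in a germ
$Q_{\gamma}$. If $\gamma$ has an endpoint, then $\xi(w)$ is not tangent to
$Q_{\gamma}$. If $\gamma$ has output $y$, then $Q_{\gamma}$ meets $S_y$
transversally in the isolated point $w$.
\end{lmm}

{\it Proof.} Any part of a transversal collection is transversal. An
infinitesimal deformation of $\gamma'$ or $\gamma''$ which fixes its endpoint
extends by zero to $\gamma$, hence vanishes. The last two claims restate the
regularity of $\gamma$, since the nearby trees are parametrized by
$Q_{\gamma}\times\R$ and by $Q_{\gamma}\cap S_y$ respectively. $\blacksquare$

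\medskip

For a tree with endpoint, the forward flow of $Q_{\gamma}$ sweeps out a
half-cylinder whose germ at the endpoint is $N_{\gamma}$. We denote its
interior by $N_{\gamma}$ as well. Coorientations are defined recursively by
$$[Q_{\gamma}]=[N_{\gamma'}]\cdot[N_{\gamma''}],\qquad
\delta[N_{\gamma}]=-[Q_{\gamma}].$$
For $k\ge2$ the compositions of $FO(X^{\vee})$ are
$$m^{FO}(\x)=\sum_{|y|=\|\x\|+2}\ \sum_{\gamma}
\Bigl(\int_{S_y}[Q_{\gamma}]\Bigr)\,y,$$
where $\gamma$ runs through the binary trees with input $\x$ and output $y$.
The integral is an intersection sign times the transported vector. For $k=1$
the coefficient of $y$ is the intersection number of $U_{x_1}$ with a small
sphere around $y$ in $S_y$, which gives the Morse differential. The signs are
left implicit in [KS]. Ours are those produced by the calculus of currents used
there, in the suspended convention of equations (1) and (2) below.

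The compositions are defined for {\it transversal} sequences of objects. These
form a class, closed under passing to subsequences, with the following
properties.

\medskip

(T1) For $i<j$ the function $h$ on $P_{ij}$ is Morse-Smale.

(T2) There are no trees with output of negative virtual dimension, and the
binary ones of virtual dimension zero with $k\ge2$ are regular.

(GP) For any finite collection of transversal sequences $\Sigma_i$ and any
object $L$, there are small Hamiltonian deformations $L_{\pm}$ of $L$ such that
all the sequences $(L_-,\Sigma_i,L_+)$ are transversal.

\medskip

Trees of higher valence must be included in (T2), as in [FuO], because they are
limits of binary ones. Property (GP) is the general position statement by which
$FO(X^{\vee})$ is made a pre-category in [KS, 5.1--5.2]. We take it as part of
the definition, and use it only in Section 5.3. Any class with these three
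properties will do.

We recall the terminology of [KS, 4.3]. A closed morphism of degree zero is a
{\it quasi-isomorphism} if composition with it, on either side, is bijective on
cohomology for all transversal triples. A functor is an {\it $\A$-equivalence}
if it preserves quasi-isomorphisms, is surjective on objects up to
quasi-isomorphism, and is bijective on the cohomology of the complexes of
morphisms. Pre-categories are {\it equivalent} if a chain of such functors
joins them.

\begin{thm} There are a dg-category $\cA$ over $\Ce$ and $\A$-equivalences,
identical on objects,
$$FO(X^{\vee})\stackrel{\Psi}{\longrightarrow}\cA
\stackrel{J}{\longleftarrow}{\cal C}_{unram}(Y).$$
In particular $FO(X^{\vee})$ is equivalent to the full subcategory
$F({\cal C}_{unram}(Y))$ of ${\cal C}(Y)$.
\end{thm}

\section{A flabby model for the category of bundles}

Let $\cK$ be the total complex of the cosimplicial Godement resolution of the
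de Rham complex of $Y$, with the Alexander-Whitney product [Go, II.6]. It is a
sheaf of unital dg-algebras with flabby components in degrees $\ge0$, and there
is a quasi-isomorphism of sheaves of dg-algebras $\Omega_Y\to\cK$. This is all
we use. Flabbiness is a local property, so $\rho\otimes\pi^{-1}\cK$ is a flabby
resolution of $\rho$ on $P$.

\begin{dfn} The complex $\cA(L_0,L_1)$ consists of the sections of
$\rho\otimes\pi^{-1}\cK$ on $P_{01}$ with admissible support. The product is
given on germs by $(ab)_z=\sum_{z'+z''=z}a_{z'}b_{z''}$, and $q^{\lambda}$ acts
as the translation by $\lambda$.
\end{dfn}

By admissibility, the sums defining the product and the action of $\Ce$ are
locally finite. The unit of $L$ is the identity section on the copy of $L$
formed by the zero germs. Thus $\cA$ is a dg-category over $\Ce$.

\begin{prp} There is a dg-functor $J:{\cal C}_{unram}(Y)\to\cA$ which is
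identical on objects and is a quasi-isomorphism on the complexes of morphisms.
\end{prp}

{\it Proof.} Over a small convex chart $U\subset Y$, a sheet $s$ of $P$ is a
pair of leaves together with a function $h_s=f_0-f_1$. Let $e_s$ be the
homomorphism $1_{f_0}\mapsto1_{f_1}$. It depends only on $s$, it is multiplied
by $\exp(l)$ when $l$ is added to $h_s$, and $e_se_{s'}=e_{s+s'}$. So a
morphism of ${\cal C}_{unram}(Y)$ is locally a series $\sum\alpha_se_s$ of
$\rho$-valued forms, with $h_s\to+\infty$ pointwise along the non-zero terms.

Up to an error bounded uniformly in $s$, each $h_s$ is an affine function
$l_s$. An affine function on a simplex attains its minimum at a vertex, so the
convergence is locally uniform. Therefore $(\alpha_s)$ is a form on $P$ with
admissible support, and $\Omega_Y\to\cK$ defines $J$.

The complex $\cA(L_0,L_1)$ consists of the global sections of a complex of
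sheaves on $Y$, whose sections over $U$ are the cochains on $\pi^{-1}(U)$ with
support admissible over each compact subset of $U$. Both this complex and the
complex of series $\sum\alpha_se_s$ consist of $C^{\infty}_Y$-modules, hence of
fine sheaves. It suffices to show that both are resolutions of
$\underline{Hom}(F(L_0),F(L_1))$. For forms this is the Poincar\'e lemma
applied to each term.

A closed cochain of degree zero is constant on each sheet, so it is a section
of $\underline{Hom}(F(L_0),F(L_1))$. Let $(a_s)$ be a closed cochain of degree
$j>0$, and restrict it to a relatively compact convex set $U$. For $a_s\ne0$
let $C_s$ be the infimum of $l_s$ on the support of $a_s$. Then
$C_s\to+\infty$. The complement of $Z_s=\{l_s\ge C_s\}$ in $U$ is convex or
empty, so $H^j_{Z_s}(U)=0$. Hence $a_s=da_s'$ with $a_s'$ supported in $Z_s$,
and $(a_s')$ satisfies the support condition. $\blacksquare$

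\section{$\A$-structure with supports}

Throughout this section the sequences of objects satisfy (T1).

\subsection{Saturated sets}

An admissible set $W$ is {\it saturated} if $z\in W$ and $z\preceq z'$ imply
$z'\in W$. By Lemma 1, for any admissible $S$ the set
$$S^{\uparrow}=\{z'\,|\,z\preceq z'\mbox{ for some }z\in S\}$$
is saturated. Let $\cA_W$ and $M_W$ be the subspaces of elements supported in
$W$. Then $\cA(L_0,L_1)$ and $M$ are their directed unions over all saturated
$W$.

Let $W^j$ be the union of the $U_x$ over the critical points $x\in W$ with
$|x|\ge j$. The index increases strictly along non-constant trajectories
between critical points. So $W^j$ is the saturation of this set of critical
points, and we have a finite filtration by saturated sets
$$W\supset W^0\supset\dots\supset W^{n+1}=\emptyset.$$
For a critical point $x$ put $W(x)=\{x\}^{\uparrow}$ and
$W'(x)=W(x)\setminus U_x=W(x)^{|x|+1}$.

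\begin{lmm} The complex $\cA_W/\cA_{W^0}$ is acyclic. The cohomology of
$\cA_{W^j}/\cA_{W^{j+1}}$ lies in degree $j$, and the Thom classes $[U_x]$
identify it with $M_{W^j}/M_{W^{j+1}}=\prod_{x\in W,\,|x|=j}\rho_x$.
\end{lmm}

{\it Proof.} A backward orbit which stays in $W$ stays in a compact set. It
therefore converges to a critical point of $W$ and lies in $W^0$. So
$H_W^{\ast}(P\setminus W^0)=0$ by (C), which by (A) is the first claim.

The manifolds $U_x$ with $x\in W$ and $|x|=j$ are disjoint and closed in
$P\setminus W^{j+1}$. They form a locally finite family, since $W$ has finitely
many critical points below each level. Now apply (A) and (B). $\blacksquare$

\subsection{The Morse complex}

\begin{prp} There are $\Ce$-linear maps $m_1:M\to M$ of degree $1$ and
$\Psi_1:M\to\cA(L_0,L_1)$ of degree $0$ with the following properties.

1) Both $m_1(x)$ and $\Psi_1(x)$ are supported in $W(x)$. Outside $W'(x)$ the
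cochain $\Psi_1(x)$ is a cocycle representing $[U_x]$.

2) We have $m_1^2=0$ and $d\Psi_1=\Psi_1m_1$, and $\Psi_1:M_W\to\cA_W$ is a
quasi-isomorphism for every saturated $W$. Hence so is
$\Psi_1:M\to\cA(L_0,L_1)$.
\end{prp}

{\it Proof.} We define the maps on a $\Ce$-basis of critical points, by
descending induction on the index. Suppose this is done in indices $>j$, so
that 1) and the two identities hold there. If all critical points of $W$ have
index $>j$, then $\Psi_1:M_W\to\cA_W$ preserves the filtrations. By Lemma 3 it
is a quasi-isomorphism on the graded pieces, hence a quasi-isomorphism.

Let $|x|=j$. Choose a cocycle on $P\setminus W'(x)$, supported in $U_x$, which
represents $[U_x]$. By flabbiness it extends to some $u\in\cA_{W(x)}$. Then
$du$ is a cocycle in $\cA_{W'(x)}$. By the previous paragraph
$du=\Psi_1(v)+du'$ with $v\in M_{W'(x)}$ closed and $u'\in\cA_{W'(x)}$. Put
$m_1(x)=v$ and $\Psi_1(x)=u-u'$. $\blacksquare$

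\subsection{Higher compositions}

\begin{dfn} A broken tree with input $x_1$ and endpoint $z$ is a broken
trajectory from $x_1$ to $z$. For $k\ge2$, a broken tree with input $\x$ and
endpoint $z$ consists of a decomposition $\x=\x'\x''$, broken trees with inputs
$\x',\x''$ and endpoints $z',z''$, and a broken trajectory from the last vertex
$z'+z''$ to $z$.
\end{dfn}

Edges may be constant or unbroken, so binary gradient trees are a special case.
Let $W(\x)$ be the set of endpoints and $V(\x)$ the set of last vertices. Then
$$V(\x)=\bigcup_{\x=\x'\x''}\bigl(W(\x')+W(\x'')\bigr),\qquad
W(\x)=V(\x)^{\uparrow}.$$
By induction $V(\x)$ is admissible and $W(\x)$ is saturated. Grafting one tree
onto another shows that
$$W(\wa\,y\,\wc)\subset W(\wa\wb\wc)\quad
\mbox{for every critical point }y\in W(\wb).\eqno(\ast)$$

An $\A$-structure on the spaces $M$, with a functor to $\cA$, consists of
$\Ce$-multilinear maps $m(\x)$ of degree $\|\x\|+2$ and $\Psi(\x)$ of degree
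$\|\x\|+1$ such that
\begin{align}
\sum_{\x=\wa\wb\wc}(-1)^{\|\wa\|}\,m(\wa,m(\wb),\wc)&=0,\\
\sum_{\x=\wa\wb\wc}(-1)^{\|\wa\|}\,\Psi(\wa,m(\wb),\wc)&=d\Psi(\x)+\Theta(\x).
\end{align}
Here $\wb$ is non-empty, and
$\Theta(\x)=\sum_{\x=\x'\x''}\Psi(\x')\cdot\Psi(\x'')$. Note that $\Theta(\x)$
is supported in $V(\x)$ if each $\Psi(\x')$ is supported in $W(\x')$.

\begin{prp} The maps $m_1$ and $\Psi_1$ extend to a solution of (1) and (2) in
which $m(\x)$ and $\Psi(\x)$ are supported in $W(\x)$.
\end{prp}

{\it Proof.} We work with words in the basis elements, for all sequences of
objects at once. We use induction on the length, and for a fixed length
descending induction on $\|\x\|$. Let $\x$ have length at least $2$. Let $R$ be
the sum of the terms of (1) with $\wb\ne\x$. Let $R'$ be $\Theta(\x)$ minus the
terms on the left of (2) with $\wb\ne\x$. Both involve only earlier words, and
by $(\ast)$ both are supported in $W=W(\x)$. We must solve
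\begin{equation}
m_1(m(\x))=-R,\qquad \Psi_1(m(\x))-d\Psi(\x)=R'
\end{equation}
in $M_W$ and $\cA_W$. The cone of $\Psi_1:M_W\to\cA_W$ is acyclic by
Proposition 2. So (3) has a solution provided that
\begin{equation}
m_1R=0,\qquad dR'=-\Psi_1R.
\end{equation}

To check (4), temporarily set $m$ and $\Psi$ equal to zero on all words not yet
treated. Let $\hat m$ and $\hat\Psi$ be the corresponding coderivation and
morphism of tensor coalgebras, and let $D$ be the bar differential of $\cA$.
The operators $E=\hat m^2$ and $E'=D\hat\Psi-\hat\Psi\hat m$ are coderivations
(the second along $\hat\Psi$) which vanish on all earlier words. Hence $E\x=R$
and $E'\x=R'$. Moreover $\hat m\x$ is a combination of earlier words, so $E$
and $E'$ annihilate it. Applying the identities $\hat mE=E\hat m$ and
$DE'+E'\hat m=-\hat\Psi E$ to $\x$ gives (4). $\blacksquare$

\section{Homological mirror symmetry}

It remains to show that $m=m^{FO}$, whatever choices were made above. From now
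on the sequence of objects is transversal.

\subsection{Local form of the functor}

\begin{lmm} Let $\x$ have length $k\ge2$. Every critical point $y\in W(\x)$
satisfies $|y|\ge\|\x\|+2$. If equality holds, every broken tree with input
$\x$ ending at $y$ is a regular binary gradient tree with output $y$.
\end{lmm}

{\it Proof.} Take a broken tree ending at $y$. Contract its constant inner
edges, say $e$ of them. Cut the remaining edges at all critical points on them,
other than the inputs and the output themselves. We obtain $p\ge1$ gradient
trees with outputs, whose virtual dimensions add up to
$$|y|-\|\x\|-2-(p-1)-e.$$
By (T1) and (T2) each of these dimensions is non-negative. This gives the
inequality, and equality forces $p=1$ and $e=0$. Regularity follows from (T2).
$\blacksquare$

\medskip

Call a point $z$ {\it good} for $\x$ if every broken tree with input $\x$ and
endpoint $z$ is a regular gradient tree with endpoint $z$.

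\begin{lmm} a) Let $z$ be good for $\x$. Then finitely many trees $\gamma$ with
input $\x$ end at $z$. In a neighborhood of $z$ we have
$W(\x)=\bigcup N_{\gamma}$, the cochain $\Psi(\x)$ is closed, and its class
with supports in $W(\x)$ is $\sum[N_{\gamma}]$.

b) Let $k\ge2$ and $w\in V(\x)$. Suppose that $w$ lies on the backward orbit of
a good point $z$, or that $w\in S_y$ with $|y|=\|\x\|+2$. Then finitely many
binary trees $\gamma$ with input $\x$ and endpoint $z$ (respectively output
$y$) have last vertex $w$. In a neighborhood of $w$ we have
$V(\x)=\bigcup Q_{\gamma}$, the cochain $\Theta(\x)$ is closed, and its class
with supports in $V(\x)$ is $\sum[Q_{\gamma}]$.
\end{lmm}

{\it Proof.} For $k=1$, part a) is contained in Proposition 2. Let $k\ge2$, and
assume a) for shorter words. Write $W=W(\x)$ and $V=V(\x)$.

\smallskip

{\it Part b).} There are finitely many ways to write $\x=\x'\x''$ and
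$w=z'+z''$ with $z'\in W(\x')$ and $z''\in W(\x'')$. By properness of addition,
only these contribute to $V$ and $\Theta(\x)$ near $w$. Any two broken trees
$\gamma',\gamma''$ ending at $z',z''$, together with the orbit of $w$, form a
broken tree $\gamma$ ending at $z$ or at $y$. This tree is a regular gradient
tree, by the hypothesis on $z$ or by Lemma 4. By Lemma 2 the points $z',z''$
are therefore good, and $N_{\gamma'}$ is transversal to $N_{\gamma''}$. Now
apply a) at $z'$ and $z''$, and use
$[N_{\gamma'}]\cdot[N_{\gamma''}]=[Q_{\gamma}]$.

\smallskip

{\it Part a).} We may assume $z\in W$. Since $z$ is good, $z\notin V$ and no
critical point $y\in W$ satisfies $y\preceq z$. So the backward orbit of $z$
leaves $W$.

The left side of (2) is supported in the union of the sets $W(\wa\,y\,\wc)$,
where $y$ occurs in $m(\wb)$. None of them contains $z$, because a tree grafted
at such a point $y$ is not a gradient tree. Hence the saturation $Z$ of the
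support of the left side does not contain $z$.

Choose $\tau>0$ such that the segment from $z$ to $\phi^{\tau}(z)$ misses
$V\cup Z$. Let $\Delta$ be a small open disc around $\phi^{\tau}(z)$ in its
level set of $h$, and consider the flow box
$$B=\bigcup_{t>0}\phi^{-t}(\Delta)\simeq\Delta\times(-\infty,0).$$
If $\Delta$ is small, then $B$ misses $Z$, so $d\Psi(\x)=-\Theta(\x)$ on $B$.
Also $W\cap B\subset\Delta\times(-T,0)$ for some $T$, so $H^{\ast}_W(B)=0$ by
(C).

By b) and Lemma 2, the backward orbit of $z$ meets $V$ in isolated points,
hence in finitely many. Thus finitely many trees $\gamma$ end at $z$. After
shrinking $\Delta$, the set $V\cap B$ is the union of their $Q_{\gamma}$, each
of which projects onto a closed submanifold of $\Delta$ by an embedding. By b)
and excision, $[\Theta(\x)]=\sum[Q_{\gamma}]$ in $H_V^{\ast}(B)$.

Backward orbits in $B$ leave $W$, so each point of $W\cap B$ lies on the
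forward orbit of a point of $V\cap B$. Hence $W\cap B$ is the union of the
half-cylinders over the $Q_{\gamma}$. Since $H_W^{\ast}(B)=0$, the map
$\delta:H_W^{\ast}(B\setminus V)\to H_V^{\ast+1}(B)$ is bijective. But
$$\delta[\Psi(\x)]=-[\Theta(\x)]=-\sum[Q_{\gamma}]=\sum\delta[N_{\gamma}].$$
Therefore $[\Psi(\x)]=\sum[N_{\gamma}]$ on the neighborhood $B\setminus V$ of
$z$. $\blacksquare$

\subsection{Counting the trees}

\begin{prp} For each $y$ with $|y|=\|\x\|+2$ there are finitely many binary
trees with input $\x$ and output $y$, and $m(\x)=m^{FO}(\x)$.
\end{prp}

{\it Proof.} Let $\kappa$ be the coefficient of $y$ in $m(\x)$. If
$y\notin W=W(\x)$, then $\kappa=0$ and there are no trees. So let $y\in W$.

A saturated set which does not contain $y$ misses $S_y$. This applies to
$W'(y)$, and to $W(y')$ for all other critical points $y'$ of the same index.
Hence, in a neighborhood $O$ of $S_y$, the cochain $\Psi_1(m(\x))$ is a cocycle
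supported in $U_y$ with class $\kappa[U_y]$. The integral of this class over
$S_y$ is $\kappa$.

Let $\x=x$ have length one. The set $W'(x)\setminus U_y$ is saturated and does
not contain $y$, so we may assume that $O$ misses it. Then $\Psi_1(x)$
represents $[U_x]$ on $O\setminus U_y$, and the equation
$d\Psi_1(x)=\Psi_1(m_1x)$ gives $\delta[U_x]=\kappa[U_y]$. Restrict this to
$S_y$, where $\delta$ is evaluation on a small sphere around $y$. The manifold
$U_x$ meets this sphere transversally in a closed, hence finite, set. We find
that $\kappa$ is their intersection number.

Let $k\ge2$. If $y'$ occurs in $m(\wb)$ with $\wb\ne\x$, the word
$\wa\,y'\wc$ has length at least $2$, and $\|\wa\,y'\wc\|=\|\x\|+1$. By Lemma 4,
$y\notin W(\wa\,y'\wc)$. So after shrinking $O$, equation (2) reads
$\Psi_1(m(\x))=d\Psi(\x)+\Theta(\x)$ on $O$. Thus
$$\kappa[U_y]=[\Theta(\x)]\quad\mbox{in }H^{|y|}_W(O).$$

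By Lemma 4, $W$ has no critical points of index less than $|y|$. Hence
$W\cap S_y=\{z\in W\,|\,z\preceq y\}$, and this set is compact by Lemma 1. So
we may restrict the last equality to $H_c^{|y|}(S_y)$ and integrate. The
cocycle $\Theta(\x)$ is supported in $V(\x)$. The compact set $V(\x)\cap S_y$
is discrete by Lemmas 5b) and 2, hence finite. Adding the contributions of its
points, given by Lemma 5b), we obtain the finite sum
$\kappa=\sum_{\gamma}\int_{S_y}[Q_{\gamma}]$. $\blacksquare$

\subsection{Proof of the theorem}

By Propositions 3 and 4, the compositions $m^{FO}$ converge and satisfy the
$\A$-relations, and $\Psi$ is a functor from $FO(X^{\vee})$ to $\cA$. Both
$\Psi$ and $J$ are identical on objects. By Propositions 1 and 2 they are
quasi-isomorphisms on morphisms. In particular the dg-functor $J$ is an
$\A$-equivalence. It remains to check that $\Psi$ preserves quasi-isomorphisms.

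A small Hamiltonian deformation $L'$ of $L$ has generating functions $f+u$ with
$u\in C^{\infty}(L)$. The map $1_f\mapsto1_{f+u}$ is an isomorphism
$F(L)\simeq F(L')$, so $L\simeq L'$ in $\cA$.

Let $a:L_1\to L_2$ be a quasi-isomorphism in $FO(X^{\vee})$, and let $L$ be any
object. By (GP), $L$ is isomorphic in $\cA$ to an object $L_-$ such that
$(L_-,L_1,L_2)$ is transversal. By (2), $\Psi_1$ respects products on
cohomology. Hence multiplication by $\Psi_1(a)$ is a bijection
$$H^{\ast}\cA(L,L_1)\to H^{\ast}\cA(L,L_2)$$
for every $L$. By the Yoneda lemma, $\Psi_1(a)$ is invertible in $H^0\cA$, as
required.

Conversely, a cocycle of $FO(X^{\vee})$ whose image in $H^0\cA$ is invertible
is a quasi-isomorphism. Apply (GP) to a collection containing the one-term
sequence $(L)$, and lift the isomorphisms $L_-\to L\to L_+$ by Proposition 2.
This gives the extension property required of a pre-category in [KS, 4.3].
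$\blacksquare$

\begin{rmk} Take $P=Y$ and $h=f_0-f_1$, so that every closed set is admissible,
and replace $\Ce$ by $\C$. The same argument then proves the equivalence of the
Morse and de Rham categories of any compact Riemannian manifold, which is
Theorem 2 of [KS].
\end{rmk}

\vspace{8mm}

{\bf References}

\vspace{3mm}

[Ab1] M. Abouzaid, Morse homology, tropical geometry, and homological mirror
symmetry for toric varieties, Selecta Math. 15 (2009), math/0610004.

\vspace{2mm}

[Ab2] M. Abouzaid, A topological model for the Fukaya categories of plumbings,
J. Diff. Geom. 87 (2011), arXiv:0904.1474.

\vspace{2mm}

[Ab3] M. Abouzaid, Homological mirror symmetry without correction, J. Amer.
Math. Soc. 34 (2021), arXiv:1703.07898.

\vspace{2mm}

[AL] H. Abbaspour, F. Laudenbach, Morse complexes and multiplicative
structures, arXiv:1810.09105.

\vspace{2mm}

[Br] G. Bredon, Sheaf theory, second edition, Springer, 1997.

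\vspace{2mm}

[CLM] K. Chan, N. C. Leung, Z. N. Ma, Fukaya's conjecture on Witten's twisted
$\A$-structures, arXiv:1401.5867.

\vspace{2mm}

[FuO] K. Fukaya, Y.-G. Oh, Zero-loop open strings in the cotangent bundle and
Morse homotopy, Asian J. Math. 1 (1997), 96--180.

\vspace{2mm}

[Go] R. Godement, Topologie alg\'ebrique et th\'eorie des faisceaux, Hermann,
1958.

\vspace{2mm}

[Ha] R. Hartshorne, Residues and duality, Lecture Notes in Math. 20, Springer,
1966, Chapter IV.

\vspace{2mm}

[HL] F. R. Harvey, H. B. Lawson, Finite volume flows and Morse theory, Ann. of
Math. 153 (2001), 1--25.

\vspace{2mm}

[HM] F. R. Harvey, G. Minervini, Morse Novikov theory and cohomology with
forward supports, math/0212295.

\vspace{2mm}

[IK] Y. Ike, T. Kuwagaki, Microlocal categories over Novikov rings,
arXiv:2307.01561.

\vspace{2mm}

[Ka] T. Kadeishvili, On the homology theory of fibre spaces, Russian Math.
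Surveys 35:3 (1980), 231--238.

\vspace{2mm}

[KS] M. Kontsevich, Y. Soibelman, Homological mirror symmetry and torus
fibrations, in: Symplectic geometry and mirror symmetry (Seoul, 2000), World
Scientific, 2001, 203--263, math/0011041.

\vspace{2mm}

[NZ] D. Nadler, E. Zaslow, Constructible sheaves and the Fukaya category, J.
Amer. Math. Soc. 22 (2009), math/0604379.

\vspace{2mm}

[Sch] M. Schwarz, Morse homology, Progress in Math. 111, Birkh\"auser, 1993.

\end{document}
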